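\documentclass[10pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{times,amsthm,amsmath,amssymb,enumerate,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\supp}{supp}
\newcommand{\oR}{\mathbb{R}}
\newcommand{\oS}{\mathbb{S}}

\title{A grid theorem for the stable inertia set of a signed graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a signed graph $(G,\Sigma)$, let $\nu_q(G,\Sigma)$ be the largest nullity of a symmetric matrix that has the sign pattern of $(G,\Sigma)$, the Strong Arnold Property, and at most $q$ negative eigenvalues. Thus $\nu_0$ is the signed Colin de Verdi\`ere parameter $\nu$. Let $H_t$ be the $t\times t$ grid of even edges in which each edge of the top row has an odd edge in parallel. We prove that $\nu(H_t)$ tends to infinity, and that a minor-closed class of signed graphs of bounded genus has bounded $\nu$ if and only if it omits some $H_t$. More generally, for signed graphs on a fixed surface we determine exactly when $\nu_q$ is bounded, with $q$ allowed to vary.
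\end{abstract}

\noindent keywords: signed graph, inertia, Strong Arnold Property, minor, grid, surface\newline
MSC: 05C10, 05C22, 05C50, 05C83, 15A03

\section{Introduction}

A \emph{signed graph} $(G,\Sigma)$ consists of a graph $G=(V,E)$, which may have parallel edges but no loops, and a set $\Sigma$ of edges. These edges are \emph{odd} and the remaining ones are \emph{even}. A walk is odd if it uses an odd number of odd edges. The set $S(G,\Sigma)$ consists of the real symmetric $V\times V$ matrices $A=[a_{i,j}]$ such that, for $i\not=j$,
\begin{itemize}
\item $a_{i,j}=0$ if no edge joins $i$ and $j$,
\item $a_{i,j}<0$ if $i$ and $j$ are adjacent and all edges joining them are even, and
\item $a_{i,j}>0$ if $i$ and $j$ are adjacent and all edges joining them are odd.
\end{itemize}
The other entries are unrestricted. Such a matrix has the \emph{Strong Arnold Property} (SAP) if no nonzero symmetric $X$ with $AX=0$ vanishes on the diagonal and on all adjacent pairs. Arav, Hall, Li, and van der Holst \cite{AHLH} introduced the \emph{stable inertia set} of $(G,\Sigma)$, which records the numbers of positive and negative eigenvalues of the matrices in $S(G,\Sigma)$ with the SAP\@. We measure this set by the numbers
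\begin{equation*}
\nu_q(G,\Sigma)=\max\{\dim\ker(A)\mid A\in S(G,\Sigma)\text{ has the SAP and at most $q$ negative eigenvalues}\}.
\end{equation*}
The parameter $\nu(G,\Sigma)$ of \cite{AHLH} is $\nu_0(G,\Sigma)$. The graph parameter $\mu$ of Colin de Verdi\`ere \cite{CdV1} corresponds to $q=1$ and $\Sigma=\emptyset$.

\emph{Resigning} around a vertex exchanges odd and even on the edges at that vertex. A \emph{minor} of $(G,\Sigma)$ arises by resigning, deleting vertices and edges, and contracting even edges. The main theorems of \cite[Section~4]{AHLH} imply that $\nu_q$ does not increase under taking minors, and that
\begin{equation}\label{eq:oddcontr}
\nu_q(G/e,\Sigma\setminus\{e\})\leq \nu_{q+1}(G,\Sigma)\quad\text{if $e$ is odd.}
\end{equation}
It is then natural to ask which minors make $\nu_q$ large.

For graphs without signs, Colin de Verdi\`ere \cite{CdV3} answered this question for $\nu$. He showed that $\nu$ is bounded in terms of the tree-width and is unbounded on planar graphs. By the grid theorem \cite{GM5}, a minor-closed class of graphs therefore has bounded $\nu$ exactly when it omits a planar graph. For signed graphs the known characterizations concern small values. We have $\nu(G,\Sigma)\leq 1$ if and only if there is no odd cycle \cite{AHLH}, and the signed graphs with $\nu\leq 2$ are described by two excluded minors \cite{AHLH2}; see also \cite{Tanigawa}. Tree-width cannot give the general answer, since a grid of even edges has $\nu=1$.

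Call a pair of vertices \emph{doubled} if it is joined by both an even and an odd edge. Let $H_t$ be the $t\times t$ grid of even edges, with an odd edge added in parallel to each edge of the top row. This is a signed, square form of the parity vortex of Choi, Gorsky, Kim, McFarland, and Wiederrecht \cite{CGKMW}. It is one of the two obstructions in their grid theorem for odd-cycle-packing tree-width. We prove the following two statements.
\begin{itemize}
\item Every signed graph with an $H_{2k^2}$-minor has $\nu\geq k$.
\item For all $g,q,t$ there is a number $K$ such that every signed graph of Euler genus at most $g$ with $\nu_q\geq K$ has an $H_t$-minor.
\end{itemize}
Hence on each surface the signed graphs $H_t$ play the role that grids play in Colin de Verdi\`ere's theorem. The direct translation of that theorem is false: omitting a planar signed graph does not bound $\nu$, even among planar signed graphs. The first statement is proved in Section~\ref{sec:lower}, and the second in Section~\ref{sec:main}, after preparations in Sections~\ref{sec:sap} and~\ref{sec:faces}. In Section~\ref{sec:char} we deduce that, on a fixed surface, $\nu_q$ is large precisely when there is a large $H_t$-minor or both $q$ and the tree-width are large. The bound on the genus in the second statement is necessary for $q\geq 1$. We have not been able to decide whether it can be dropped for $q=0$.

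Several ideas come from earlier work. The construction in Section~\ref{sec:lower} adapts the sequential choice of orthogonal vectors of Lov\'asz, Saks, and Schrijver \cite{LSS}. Section~\ref{sec:faces} extends van der Holst's proof \cite{Holst} that planar graphs have $\mu\leq 3$. For a bound on $\mu$ that is linear in the genus, see Lanuel, Lazarus, and Pendavingh \cite{LLP}. Helffer, M.~and T.~Hoffmann-Ostenhof, and Owen \cite{HHOO} used nodal sets on a double cover to bound ground state multiplicities for half-integer magnetic fluxes, which are the continuous counterpart of odd faces.

We end with some notation, following \cite{Diestel} for graph theory. We write $A[R,S]$ for the submatrix with rows $R$ and columns $S$, $A[R]$ for $A[R,R]$, and $A/A[R]$ for the Schur complement. A \emph{null vector} is a vector in $\ker(A)$. For $B\subseteq V$, $N(B)$ is the set of vertices outside $B$ with a neighbor in $B$. We abbreviate $Z\cup\{v\}$ to $Z+v$. A face of a cellular embedding is \emph{odd} if its boundary walk is odd; its boundary then contains an odd cycle. By Euler's formula, a simple graph with $v$ vertices in a surface of Euler genus $g$ has
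\begin{equation}\label{eq:euler}
\text{at most $3(v+g)$ edges, and at most $2(v+g)$ edges if it is bipartite.}
\end{equation}

\section{Grids with a doubled row}\label{sec:lower}

In this section we construct matrices of large nullity. No assumption on the genus is made.

\begin{lemma}\label{lem:attach}
Let $(J,\Omega)$ be a signed graph with disjoint vertex sets $I_1,\ldots,I_k$ of size $2k$, any two of which are joined by $2k$ disjoint paths. Add new vertices $v_1,\ldots,v_k$, and join $v_j$ to each vertex of $I_j$. Then the new edges can be signed so that the resulting signed graph has $\nu\geq k$.
\end{lemma}
\begin{proof}
Consider the symmetric matrices $A_0$ that vanish on the nonadjacent pairs of $J$. For $i\not=j$, $\det(A_0^{-1}[I_j,I_i])$ is a rational function of $A_0$. It is not identically zero. Indeed, let $A_0$ be the identity plus a small multiple of the adjacency matrix of $2k$ disjoint paths between $I_i$ and $I_j$. Then $A_0^{-1}[I_j,I_i]$ has exactly one nonzero entry in each row and column. The positive definite matrices in $S(J,\Omega)$ form a nonempty open set, so one of them, $A_0$, has all matrices $\Gamma_{j,i}=A_0^{-1}[I_j,I_i]$, $i\not=j$, invertible.

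We choose vectors $b_j\in\oR^{I_j}$ without zero entries such that, for every $j$,
\begin{enumerate}[(i)]
\item $b_j$ is orthogonal to $\Gamma_{j,1}b_1,\ldots,\Gamma_{j,j-1}b_{j-1}$, and
\item these $j-1$ vectors, together with any one unit vector $e_x$, $x\in I_j$, are linearly independent.
\end{enumerate}
Suppose $b_1,\ldots,b_{i-1}$ have been chosen. Condition (i) confines $b_i$ to a subspace of dimension $2k-i+1>k$. By (ii), this subspace lies in no coordinate hyperplane. To maintain (ii) for $j>i$ and $x\in I_j$, the vector $b_i$ must avoid a subspace of dimension at most $i\leq k$, as $\Gamma_{j,i}$ is invertible. A real vector space is not a finite union of proper subspaces, so $b_i$ exists.

Let $M$ be the matrix whose columns are the $b_j$, extended by zeros to $V(J)$, and put
\begin{equation*}
A=\begin{bmatrix} A_0 & M\\ M^T & M^TA_0^{-1}M\end{bmatrix},\qquad
Y=\begin{bmatrix} -A_0^{-1}M\\ I\end{bmatrix}.
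\end{equation*}
The matrix $A$ is positive semidefinite, and the $k$ columns of $Y$ form a basis of its null space. By (i), the lower right block of $A$ is diagonal. So $A$ has the required pattern if we sign the new edges according to the entries of $M$.

To verify the SAP, let $X$ be symmetric, with $AX=0$, and zero on the diagonal and on adjacent pairs. Then $X=YCY^T$, where $C=X[\{v_1,\ldots,v_k\}]$ has zero diagonal. The equation $X[I_j,v_j]=0$ reads $\sum_{i\not=j}c_{i,j}\Gamma_{j,i}b_i=0$. If $C\not=0$, let $j$ index its last nonzero column. Then $c_{i,j}=0$ for $i\geq j$, which contradicts (ii).
\end{proof}

\begin{thm}\label{thm:lower}
Let $(G,\Sigma)$ be a signed graph and let $k\geq 1$.
\begin{enumerate}[(a)]
\item If $H_{2k^2}$ is a minor of $(G,\Sigma)$, then $\nu(G,\Sigma)\geq k$.
\item If the $2k^2\times 2k^2$ grid is a minor of $G$, then $\nu_q(G,\Sigma)\geq k$ for all $q\geq 2k^2$.
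\end{enumerate}
\end{thm}
\begin{proof}
In both cases we may pass to a minor whose underlying simple graph is the grid. Divide the top row into $k$ segments of $2k$ vertices, and delete the edges between different segments. Let $J$ consist of the other rows, and let $I_j$ be the set of vertices directly below the $j$th segment. Any two of the sets $I_j$ are joined by $2k$ nested disjoint paths in $J$. Resign around vertices of the top row so that the edges between the first two rows have the signs given by Lemma~\ref{lem:attach}. Now contract each segment to a vertex.

In case (a), consecutive vertices of a segment are still doubled after resigning, so we can delete the odd edges between them and contract only even edges. In case (b), we contract fewer than $2k^2$ odd edges and use (\ref{eq:oddcontr}).
\end{proof}

\begin{cor}
There is a minor-closed class of planar signed graphs that omits a planar signed graph and has unbounded $\nu$.
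\end{cor}
\begin{proof}
Take the class of all minors of the signed graphs $H_t$. Each member has a plane embedding in which the boundary of one face meets every odd cycle. The octahedron with all adjacent pairs doubled has no such embedding.
\end{proof}

\section{The Strong Arnold Property and small separations}\label{sec:sap}

In this section and the next, $A\in S(G,\Sigma)$ has the SAP, nullity $k$, and at most $q$ negative eigenvalues. We show here that $A$ singles out one side of every small separation of $G$.

For $B\subseteq V$, let $U(B)$ be the space of null vectors with support in $B$. Call $B$ \emph{big} if $U(B)\not=0$. Any two big sets \emph{touch}, that is, they intersect or are joined by an edge. Otherwise, nonzero null vectors $y$ and $z$ supported in them would give a matrix $X=yz^T+zy^T$ that violates the SAP (compare \cite[Section~6]{AHLH}).

\begin{lemma}\label{lem:haven}
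Let $Z\subseteq V$ with $4|Z|<k$. Exactly one component $\beta(Z)$ of $G-Z$ is big, and $\dim U(\beta(Z))\geq k-3|Z|$. Every nonzero null vector that vanishes on $Z$ is nonzero somewhere on $\beta(Z)$.
\end{lemma}
\begin{proof}
For a union $C$ of components of $G-Z$, let $n(C)$ be the nullity of $A[C]$. The function $n$ is additive, $n(V\setminus Z)\geq k-|Z|>3|Z|$, and $\dim U(C)\geq n(C)-|Z|$. Since big sets touch, the components cannot be divided into two groups that both have $n>|Z|$. If every component had $n\leq|Z|$, collecting components one at a time until the sum exceeds $|Z|$ would give such a division. So some component $\beta(Z)$ has $n>|Z|$, and the others together have $n\leq |Z|$. Hence $n(\beta(Z))\geq k-2|Z|$, which gives the bound. The remaining assertions hold because big sets touch.
\end{proof}

The uniqueness shows that $\beta(Z')\subseteq\beta(Z)$ if $Z\subseteq Z'$ and $4|Z'|<k$.

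A \emph{separation} of $G$ is a pair $(G_1,G_2)$ of edge-disjoint subgraphs with union $G$, and its \emph{order} is $|V(G_1\cap G_2)|$. A \emph{tangle} of order $\theta$ \cite{GM10} is a set of separations of order less than $\theta$ with three properties. It contains $(G_1,G_2)$ or $(G_2,G_1)$ for each such separation; no three first parts of its members have union $G$; and no first part contains all vertices.

\begin{cor}\label{cor:tangle}
We have $k\leq 4(\tw(G)+1)$. If $1\leq\theta\leq k/9$, then the separations $(G_1,G_2)$ of order less than $\theta$ with $\beta(V(G_1\cap G_2))\subseteq V(G_2)$ form a tangle $\mathcal{T}$ of order $\theta$.
\end{cor}
\begin{proof}
The sets $\beta(Z)$ are connected and pairwise touch, and no set of fewer than $k/4$ vertices meets them all. So they form a bramble of order at least $k/4$, and the first assertion follows \cite{Diestel}. Any three of the spaces $U(\beta(Z))$ with $|Z|<\theta$ have a nonzero common vector, as their codimensions in $\ker(A)$ add up to less than $k$. A vertex in its support lies in none of the three first parts.
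\end{proof}

\begin{lemma}\label{lem:block}
If $4(|Z|+1)<k$, then $\beta(Z)$ has a block $L(Z)$, with at least two vertices, such that $V(L(Z))\setminus\{c\}\subseteq\beta(Z+c)$ for every $c\in V$. Moreover, $L(Z)\subseteq L(\emptyset)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:haven}, $\beta(Z)$ has at least two vertices. Orient the block tree of $\beta(Z)$ as follows. At a cut-vertex $c$, direct the edge that leads to $\beta(Z+c)$ away from $c$, and all other edges towards $c$. The tree has a sink, and this is a block $L$. The required inclusion is clear if $c\in V(L)$ or $c\notin\beta(Z)$. Otherwise, a cut-vertex $c'\in V(L)$ separates $c$ from $L-c'$ in $\beta(Z)$. Then $\beta(Z+c')\cup V(L)$ is big, connected, and disjoint from $Z+c$, so it lies in $\beta(Z+c)$.

If $L$ were contained in a block of $G$ other than $L(\emptyset)$, some vertex $c$ would separate $L-c$ from $L(\emptyset)-c$. But both are nonempty and lie in $\beta(\{c\})$.
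\end{proof}

We call the components of $G-Z-V(L(Z))$ the \emph{pieces} of $L(Z)$. Each piece has at most one neighbor in $L(Z)$.

Next we measure how well a set $X\subseteq V$ with $8|X|<k$ is connected to the big sets. Let $\rho(X)$ be the minimum of $|N(B)|$ over all big sets $B$ disjoint from $X$, and call the sets that attain it \emph{optimal} for $X$. Taking $B=\beta(X)$ shows that $\rho(X)\leq |X|$. We call $X$ \emph{free} if $\rho(X)=|X|$. Let $B_X$ be an inclusionwise minimal optimal set, and put $S_X=N(B_X)$. By Lemma~\ref{lem:haven}, $\beta(S_X)\subseteq B_X$, so $B_X=\beta(S_X)$ by minimality.

\begin{lemma}\label{lem:rho}
For sets of size less than $k/8$ the following hold.
\begin{enumerate}[(a)]
\item If $X\subseteq X'$ and $B$ is optimal for $X$, then $B_{X'}\subseteq B$.
\item If $v\in B_X$, then $\rho(X+v)=\rho(X)+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:haven}, the codimensions of $U(B)$ and $U(B_{X'})$ add up to less than $k$, so $B\cap B_{X'}$ is big. The union $B\cup B_{X'}$ is big and disjoint from $X$. By submodularity,
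\begin{equation*}
|N(B\cap B_{X'})|\leq |N(B)|+|N(B_{X'})|-|N(B\cup B_{X'})|\leq\rho(X').
\end{equation*}
So $B\cap B_{X'}$ is optimal for $X'$, and (a) follows from the minimality of $B_{X'}$.

By (a), every optimal set for $X$ contains $v$, so $\rho(X+v)>\rho(X)$. Since $\dim U(B_X)\geq 2$, the set $B_X\setminus\{v\}$ is big, and this gives (b).
\end{proof}

The last lemma of this section allows us to enlarge a free set by two vertices on one cycle.

\begin{lemma}\label{lem:pair}
Let $X$ be free, with $16(|X|+1)<k$. There is a set $Z_X$ of at most $3|X|$ vertices with the following property. If $Z\supseteq Z_X$ and $4(|Z|+1)<k$, then $L(Z)$ is disjoint from $X$, and every cycle $C$ of $L(Z)$ has distinct vertices $a,b$ for which $X\cup\{a,b\}$ is free.
\end{lemma}
\begin{proof}
For each $s\in S_X$ choose a neighbor $s'\in B_X$. Let $X'=X\cup\{s'\mid s\in S_X\}$ and $Z_X=S_X\cup S_{X'}$. Then
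\begin{equation*}
V(L(Z))\subseteq\beta(Z)\subseteq B_{X'}\subseteq B_X.
\end{equation*}
Choose any vertex $a$ of $C$. By Lemma~\ref{lem:rho}(b), $X+a$ is free, and it suffices to show that $C$ meets $B_{X+a}$. Suppose it does not.

If $S_X\subseteq S_{X+a}$, then $S_{X+a}=S_X+c$ for some vertex $c$. By Lemma~\ref{lem:block}, $V(C)\setminus\{c\}\subseteq\beta(Z+c)\subseteq B_{X+a}$, a contradiction.

So there is a vertex $s\in S_X\setminus S_{X+a}$. As $B_{X+a}\subseteq B_X$, the vertex $s$ is not in $B_{X+a}$, and hence neither is its neighbor $s'$. Since $\rho(X+s')=|X|+1$, the set $B_{X+a}$ is optimal for $X+s'$. Lemma~\ref{lem:rho}(a) now gives $V(C)\subseteq B_{X'}\subseteq B_{X+a}$, again a contradiction.
\end{proof}

\section{Nullity and odd faces}\label{sec:faces}

In this section we bound $k$ in terms of the number of odd faces of $L(Z)$. We need three lemmas.

For a null vector $y$, join two distinct vertices $u,v$ of $\supp(y)$ if $a_{u,v}y_uy_v<0$. The components of the resulting graph are the \emph{nodal domains} of $y$.

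\begin{lemma}\label{lem:nodal}
A nonzero null vector $y$ of minimal support has at most $q+1$ nodal domains.
\end{lemma}
\begin{proof}
Write $y=y^1+\cdots+y^r$, with one term for each nodal domain. The numbers $n_{i,j}=(y^i)^TAy^j$ are nonnegative for $i\not=j$, and $\sum_j n_{i,j}=0$. So $z=\sum_i c_iy^i$ satisfies
\begin{equation*}
z^TAz=-\sum_{i<j}n_{i,j}(c_i-c_j)^2\leq 0.
\end{equation*}
By minimality of the support, the span of the $y^i$ meets $\ker(A)$ only in the multiples of $y$. Hence this span and $\ker(A)$ generate a space of dimension $r-1+k$ on which the quadratic form is nonpositive. Such a space has dimension at most $q+k$.
\end{proof}

Call $T\subseteq V$ \emph{independent} for $A$ if every vector in $\oR^T$ is the restriction of a null vector.

\begin{lemma}\label{lem:rank}
If $4(|Z|+q+1)<k$, then $L(Z)$ contains an independent set of $k-|Z|$ vertices.
\end{lemma}
\begin{proof}
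It suffices to show that no nonzero null vector vanishes on $Z\cup V(L(Z))$. Suppose $y$ is such a vector, of minimal support. By Lemma~\ref{lem:nodal}, its support meets at most $q+1$ pieces. Let $Z'$ consist of $Z$ and the neighbors of these pieces in $L(Z)$. A piece with neighbor $c$ is disjoint from $\beta(Z+c)$, and a piece without a neighbor is disjoint from $\beta(Z)$. So $y$ vanishes on both $Z'$ and $\beta(Z')$, contrary to Lemma~\ref{lem:haven}.
\end{proof}

The next lemma is a special case of the results in \cite[Section~4]{AHLH}, except that we must keep track of an independent set.

\begin{lemma}\label{lem:host}
Let $T$ be independent for $A$. Let $(G',\Sigma')$ arise from $(G,\Sigma)$ by a sequence of the following operations: resigning; adding an isolated vertex; adding an edge between nonadjacent vertices; replacing every edge between two given vertices by a path of length two of the same parity. Then some $A'\in S(G',\Sigma')$ has the SAP, nullity $k$, and at most $q$ negative eigenvalues, and $T$ is independent for $A'$.
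\end{lemma}
\begin{proof}
Resigning is a diagonal congruence, and an isolated vertex can be given diagonal entry $1$.

To add an edge $uv$, extend $T$ to an independent set $T_0$ of size $k$, and let $R=V\setminus T_0$. Then $A[R]$ is invertible and $A/A[R]=0$. By \cite[Section~3]{AHLH}, the SAP means that the map $M\mapsto M/M[R]$, on the symmetric matrices that vanish on nonadjacent pairs, has surjective derivative at $A$. By the Implicit Function Theorem, for each small $\varepsilon$ of either sign there is a matrix $A'$ close to $A$ with $a'_{u,v}=\varepsilon$, with zeros on the other nonadjacent pairs, and with $A'/A'[R]=0$. The signs of the nonzero entries, the inertia of the block on $R$, and the surjectivity of the derivative all persist. The set $T_0$ remains independent.

Finally, suppose the edges between $u$ and $v$ are replaced by paths $uz_iv$. Write $a_{u,v}=-\sum_i\alpha_i\gamma_i$, where $\alpha_i\gamma_i$ is positive if the $i$th edge is even and negative if it is odd. Put $a'_{z_i,z_i}=1$, $a'_{u,z_i}=\alpha_i$, $a'_{v,z_i}=\gamma_i$, and $a'_{u,v}=0$. Choose the diagonal entries at $u$ and $v$ so that the Schur complement of the block on the $z_i$ is $A$. Up to resigning, $A'$ has the required pattern, and restriction to $V$ maps $\ker(A')$ isomorphically onto $\ker(A)$. Let $X$ be symmetric, with $A'X=0$, and zero on the diagonal and on the adjacent pairs of $G'$. Then
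\begin{equation*}
0=x_{z_1,u}=-\alpha_1x_{u,u}-\gamma_1x_{v,u},
\end{equation*}
so $x_{u,v}=0$. The SAP of $A$ gives $X[V]=0$. Since a null vector of $A'$ is determined by its restriction to $V$, we get $X=0$.
\end{proof}

\begin{thm}\label{thm:faces}
Suppose $4(|Z|+1)<k$, and $L(Z)$ has a cellular embedding with at most $f$ odd faces in a surface $\oS$ of Euler genus at most $g$. Then
\begin{equation*}
k\leq 4|Z|+20q+16g+8f+29.
\end{equation*}
\end{thm}
\begin{proof}
Put $L=L(Z)$, $d=5q+4g+2f+7$, and $m=3|Z|+4d+1$. Suppose the bound fails, which means that $k>|Z|+m$. By Lemma~\ref{lem:rank}, $L$ contains an independent set $T$ of $m$ vertices.

We first pass to a double cover. It has vertices $(v,+)$ and $(v,-)$ for each $v\in V(L)$. An even edge $uv$ lifts to the edges $(u,s)(v,s)$, and an odd edge lifts to the edges $(u,s)(v,-s)$. Fill the lifts of the facial walks with discs. This gives a surface $\tilde\oS$, possibly disconnected, that covers $\oS$ twice and has one branch point in each odd face. As $\chi(\tilde\oS)\geq 2\chi(\oS)-f$, each component of $\tilde\oS$ has Euler genus at most $2g+f$.

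Next we enlarge $L$. Inside a face, choose a closed disc $\Delta$ without branch points, and a set $O$ of $m$ points on its boundary. Draw $m$ disjoint simple curves from $O$ to $T$. We take them to avoid the interior of $\Delta$, the branch points, and the other vertices, and to cross the edges of $L$ at finitely many points. Turn the points of $O$ and the crossings into vertices, and then subdivide every edge once more. We obtain a simple graph $L'$ in $\oS$ that contains $m$ disjoint paths from $O$ to $T$. Label the two preimages of each new vertex with $+$ and $-$. Call an edge of $L'$ even if its lifts join equal labels, and odd otherwise. Each edge of $L$ has then become a path of the same parity.

Let $(G',\Sigma')$ be obtained by replacing $L$ with $L'$, and let $A'$ be given by Lemma~\ref{lem:host}. The components of $G'-Z-V(L')$ are the pieces of $L$, and each still has at most one neighbor in $L'$. Since $k>|Z|+m$, we can choose a nonzero $y\in\ker(A')$ of minimal support that vanishes on $Z\cup O$. Let $G_0$ be the subgraph of $G'-Z$ induced by the zeros of $y$. Let $W$ be the set of vertices of $G_0$ that have a neighbor in $\supp(y)$.

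We claim that $G_0$ has at most $d$ disjoint paths from $O$ to $W$. Consider a family of such paths. Call one of them exceptional if it contains the neighbor in $L'$ of a piece that meets $\supp(y)$. Such a piece contains a whole nodal domain, so at most $q+1$ paths are exceptional, by Lemma~\ref{lem:nodal}. Every other path lies in $L'$, and all neighbors in $\supp(y)$ of its last vertex $w$ lie in $L'$. Let $r$ be the number of these other paths.

Define $\tilde y(v,s)=sy_v$ on the double cover of $L'$. A path between two vertices of $L'$ cannot pass through a piece, so each nodal domain meets $L'$ in a set that is empty or connected by edges with $a'_{u,v}y_uy_v<0$. Each lift of such an edge joins two vertices on which $\tilde y$ has the same sign. Therefore the vertices with $\tilde y>0$ induce at most $q+1$ components, and so do those with $\tilde y<0$. For $w$ as above, the equation $\sum_v a'_{w,v}y_v=0$ has terms of both signs. Hence each lift of $w$ has a neighbor with $\tilde y>0$ and a neighbor with $\tilde y<0$.

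Fix one lift of $\Delta$, and lift the $r$ paths so that they start on its boundary. Put a new vertex inside this disc and join it to their first vertices. Now contract each lifted path, and each of the positive and negative components, to a vertex. In one component of $\tilde\oS$ we obtain a simple bipartite graph with $r$ vertices of degree at least three on one side and at most $2q+3$ vertices on the other. By (\ref{eq:euler}),
\begin{equation*}
3r\leq 2(r+2q+3+2g+f).
\end{equation*}
So $r+q+1\leq d$, which proves the claim.

By Menger's theorem, a set $Z'$ of at most $d$ vertices separates $O$ from $W$ in $G_0$. Then no component of $G'-(Z\cup Z')$ meets both $O$ and $\supp(y)$. As $4(|Z|+d)<k$, we can apply Lemma~\ref{lem:haven} to $A'$ and $Z\cup Z'$. The big component $B$ meets $\supp(y)$, so it is disjoint from $O$. At least $m-d$ of the paths from $O$ to $T$ avoid $Z\cup Z'$, and therefore $|T\setminus B|\geq m-d$. On the other hand, $T$ is independent and $U(B)$ has codimension at most $3(|Z|+d)$ in $\ker(A')$, so $|T\setminus B|\leq 3(|Z|+d)$. Thus $m\leq 3|Z|+4d$, a contradiction.
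\end{proof}

\section{The stable inertia set and excluded grids}\label{sec:main}

We now come to the main result. The plan is to use Theorem~\ref{thm:faces} to find odd faces one at a time, to use Lemma~\ref{lem:pair} to keep them well connected, and then to attach them to a grid. For the last step we need the following theorem of Marx, Seymour, and Wollan. A \emph{model} of a minor assigns disjoint connected branch sets to its vertices, and to each of its edges an edge between the corresponding branch sets.

\begin{thm}\cite{MSW}\label{thm:MSW}
For all $1\leq \ell\leq n$ there is a number $\theta(\ell,n)$ with the following property. Let $\mathcal{T}$ be a tangle of order at least $\theta(\ell,n)$ in a graph $G$. Let $X$ be a set of $\ell$ vertices such that no $(G_1,G_2)\in\mathcal{T}$ of order less than $\ell$ has $X\subseteq V(G_1)$. Then $G$ has a model of the $n\times n$ grid in which the branch set of each of the first $\ell$ vertices of the first column contains a vertex of $X$.
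\end{thm}

\begin{lemma}\label{lem:oddface}
Let $A\in S(G,\Sigma)$ have the SAP, nullity $k$, and at most $q$ negative eigenvalues, where $k>12|Z|+20q+20g+29$. Let $L(\emptyset)$ be cellularly embedded in a surface $\oS$ of Euler genus at most $g$. Then $L(Z)$ contains the boundary of an odd face of $L(\emptyset)$.
\end{lemma}
\begin{proof}
Write $L_0=L(\emptyset)$ and $L=L(Z)$, and suppose the assertion fails. Every component of $L_0-V(L)$ has at least two neighbors in $L$, because $L_0$ is a block. So it does not lie in a piece, and hence it meets $Z$. As $L$ is an induced subgraph, each region of $\oS\setminus L$ that is not a face of $L_0$ contains such a component. There are therefore at most $|Z|$ of these regions.

Replace each of them by discs, one for each of its boundary walks. This gives a cellular embedding of $L$. Replacing a region with $b$ boundary walks raises the Euler characteristic by at least $2(b-1)$. So the Euler genus does not increase, and at most $|Z|+g/2$ discs are used. Only these discs can be odd faces. Theorem~\ref{thm:faces}, with $f=|Z|+g/2$, gives a contradiction.
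\end{proof}

In the next lemma, the division into disjoint, nested, and crossing pairs is the usual one for linkages attached to a wall; see for instance \cite{HJW}.

\begin{lemma}\label{lem:clean}
Let $t\geq 2$, $r=2t^2+1$, and $s=2r$. Suppose $(G,\Sigma)$ consists of an arbitrarily signed grid with at least $r$ rows, together with $s^3$ disjoint pairs of vertices of the top row, each joined by an additional even edge and an additional odd edge. Then $H_t$ is a minor of $(G,\Sigma)$.
\end{lemma}
\begin{proof}
Regard the pairs as intervals of the top row. Either $s$ of them are disjoint, or $s^2$ of them have a common point. In the second case, the Erd\H{o}s--Szekeres theorem gives $s$ of them whose right ends are ordered monotonically with respect to their left ends. In both cases, let the chosen intervals be $[u_i,w_i]$ with $u_1<\cdots<u_s$, and delete the other additional edges.

In the first case, contract the top row between $w_i$ and $u_{i+1}$ for each $i$. In the second case, contract it between $w_{2i-1}$ and $w_{2i}$, and between $u_{2i}$ and $u_{2i+1}$; then delete the vertical edges at the right ends, and contract each pair with an odd index to one vertex. Delete the rest of the top row. Either way we obtain a path with at least $r$ vertices, consecutive ones being doubled, which are joined in order to distinct vertices of the second row. So $(G,\Sigma)$ has as a minor a signed $r\times r$ grid in which consecutive vertices of the top row are doubled.

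Below its top row, this grid contains a $2t\times 2t$ array of disjoint $t\times t$ subgrids. Suppose one of these subgrids has no odd cycle. Resign so that all its edges are even, and contract the columns above it until it is joined to the top row by $t$ single edges. By resigning around top vertices we can make these edges even, and the top row stays doubled. This gives an $H_t$-minor.

So suppose that each subgrid has an odd cycle. A subgrid is $2$-connected, so any two of its vertices are joined to the odd cycle by disjoint paths. Hence it can be reduced to a doubled pair on any two prescribed vertices. Contract each subgrid whose two coordinates in the array are odd to a vertex, and use the subgrids between them as doubled edges. We obtain the $t\times t$ grid with all adjacent pairs doubled, and this contains $H_t$.
\end{proof}

\begin{thm}\label{thm:main}
For all $g,q\geq 0$ and $t\geq 1$ there is a number $K(g,q,t)$ such that every signed graph $(G,\Sigma)$ of Euler genus at most $g$ with $\nu_q(G,\Sigma)\geq K(g,q,t)$ has an $H_t$-minor.
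\end{thm}
\begin{proof}
We may assume that $t\geq 2$. Put $s=4t^2+2$, $p=29(s^3+4)+g$, and $n=2p(p+g)$, and let
\begin{equation*}
K(g,q,t)=\max\{9\,\theta(2p,n),\ 12(8p+2g)+20q+20g+30\},
\end{equation*}
where we take $\theta(2p,n)\geq 2p$. Let $A\in S(G,\Sigma)$ have the SAP, at most $q$ negative eigenvalues, and nullity $k\geq K(g,q,t)$. Embed $L_0=L(\emptyset)$ cellularly in a surface of Euler genus at most $g$. We say that a subgraph \emph{meets} a face if it contains a vertex of its boundary.

We first choose distinct odd faces $F_1,\ldots,F_p$ of $L_0$, an odd cycle $C_i$ in the boundary of each $F_i$, and vertices $a_i,b_i$ on $C_i$, such that
\begin{enumerate}[(i)]
\item the vertices $a_1,b_1,\ldots,a_p,b_p$ are distinct and form a free set, and
\item no vertex lies on more than three of the faces.
\end{enumerate}
Suppose $i<p$ faces have been chosen, and let $X$ be the free set of the $2i$ chosen vertices. Let $Y$ be the set of vertices that lie on three of the chosen faces. Applying (\ref{eq:euler}) to the incidence graph of $Y$ and these faces gives $3|Y|\leq 2(|Y|+i+g)$, so $|Y|\leq 2(p+g)$. The set $Z=Y\cup Z_X$, with $Z_X$ as in Lemma~\ref{lem:pair}, thus has at most $8p+2g$ vertices. By Lemma~\ref{lem:oddface}, $L(Z)$ contains the boundary of an odd face $F_{i+1}$. This boundary avoids $X$ and $Y$, so the face is new and (ii) is maintained. Choose an odd cycle $C_{i+1}$ in the boundary. Lemma~\ref{lem:pair} supplies $a_{i+1}$ and $b_{i+1}$.

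From now on, let $X$ be the set of all $2p$ chosen vertices. We will twice use the following count.
\begin{equation}\label{eq:count}
\parbox{0.8\textwidth}{For any $j$ disjoint connected subgraphs of $G$, there are at most $2(p+j+g)$ pairs consisting of one of these subgraphs and a face $F_i$ that it meets.}
\end{equation}
To see this, note that a connected subgraph of $G$ intersects the block $L_0$ in a connected or empty subgraph. Contract these intersections, put a vertex in each face $F_i$, and apply (\ref{eq:euler}).

Let $\mathcal{T}$ be the tangle of order $\theta(2p,n)$ from Corollary~\ref{cor:tangle}. Since $X$ is free, it satisfies the hypothesis of Theorem~\ref{thm:MSW}. So we obtain a model of the $n\times n$ grid with the vertices of $X$ in the branch sets of the first $2p$ vertices of the first column. Rows $2p+1,\ldots,4p$ of the grid split into $p+g$ disjoint $2p\times 2p$ subgrids. By (\ref{eq:count}), the model $Q$ of one of these subgrids meets at most four of the faces $F_i$.

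In the grid, the first $2p$ vertices of the first column can be joined to the top row of this subgrid by disjoint paths, each of which runs along its row and then down a column. Hence $G$ has disjoint paths $P_x$, $x\in X$, such that $P_x$ starts at $x$ and meets $Q$ only in its last vertex. These last vertices lie in distinct branch sets of the top row of $Q$.

Say that two distinct indices $i,j$ \emph{conflict} if $F_i$ and $F_j$ share a vertex, or if a path that belongs to one of them meets the face of the other. Consider the graph on the faces in which two faces are adjacent when they share a vertex. By (ii) it embeds in the surface: at a vertex on two faces draw an edge, and at a vertex on three faces draw a triangle. So there are at most $3(p+g)$ conflicts of the first kind. By (\ref{eq:count}), there are at most $2(3p+g)$ of the second kind. The total is at most $9p+5g\leq 14p$. By Tur\'an's theorem, there are at least $p/29\geq s^3+4$ indices no two of which conflict. Keep $s^3$ of them whose faces do not meet $Q$.

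For each index $i$ that we keep, shorten $P_{a_i}$ and $P_{b_i}$ so that each starts at its last vertex on $C_i$. These two vertices are distinct, and they divide $C_i$ into an even path and an odd path. The cycles $C_i$ are disjoint from each other, from $Q$, and from the paths of the other indices that we keep. So we can contract $Q$ to a signed grid, and each $C_i$ with its two paths to an even and an odd edge between two vertices of the top row. Lemma~\ref{lem:clean} now gives an $H_t$-minor.
\end{proof}

\section{Some characterizations}\label{sec:char}

Let $h(G,\Sigma)$ be the largest $t$ for which $H_t$ is a minor of $(G,\Sigma)$. Our results combine to describe where the stable inertia set of an embedded signed graph has points of large nullity.

\begin{thm}\label{thm:tied}
Let $\mathcal{F}$ be a set of triples $(G,\Sigma,q)$ in which the graphs $G$ have bounded Euler genus. Then $\nu_q(G,\Sigma)$ is bounded on $\mathcal{F}$ if and only if both $h(G,\Sigma)$ and $\min\{q,\tw(G)\}$ are bounded on $\mathcal{F}$.
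\end{thm}
\begin{proof}
Suppose both quantities are at most $c$, and the Euler genus is at most $g$. If $\tw(G)\leq c$, then $\nu_q(G,\Sigma)\leq 4(c+1)$ by Corollary~\ref{cor:tangle}. Otherwise $q\leq c$, and $\nu_q(G,\Sigma)\leq\nu_c(G,\Sigma)<K(g,c,c+1)$ by Theorem~\ref{thm:main}.

Conversely, if $h$ is unbounded, then so is $\nu_q\geq\nu$, by Theorem~\ref{thm:lower}(a). If $\min\{q,\tw(G)\}$ is unbounded, then the grid theorem \cite{GM5} provides triples with arbitrarily large $q$ and arbitrarily large grid minors. Theorem~\ref{thm:lower}(b) applies to these.
\end{proof}

Replacing $A$ by $-A$ gives the corresponding statement for matrices with few positive eigenvalues, with $E\setminus\Sigma$ in place of $\Sigma$. For fixed $q$ we obtain the following corollary.

\begin{cor}\label{cor:classes}
For a minor-closed class $\mathcal{C}$ of signed graphs of bounded Euler genus, the following are equivalent:
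\begin{enumerate}[(a)]
\item $\nu$ is bounded on $\mathcal{C}$;
\item $\nu_q$ is bounded on $\mathcal{C}$ for every $q$;
\item some $H_t$ does not belong to $\mathcal{C}$.
\end{enumerate}
\end{cor}

The bound on the genus is needed for (b). The complete graph $K_n$ with even edges has no odd cycle, and so no $H_2$-minor, while the matrix with all entries $-1$ shows that it has $\nu_1\geq n-1$. The implication from (a) to (c) holds for all minor-closed classes, by Theorem~\ref{thm:lower}. We expect that (c) implies (a) for all minor-closed classes as well, but this remains open. The proof of Theorem~\ref{thm:faces} relies on the fact that positive and negative nodal domains cannot cross on the double cover, and this fails inside the vortices of the graph minor structure theorem.

\end{document}
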